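# Persistent wave chaos for an open set of initial states of the Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the repulsive Gross-Pitaevskii equation (GPE) show that nearby condensate wavefunctions can separate exponentially. We prove that this wave chaos can last for all times and can be shared by all initial states in an open $L^2$ ball. The one-dimensional potential is static. It is the sum of a weak expulsive parabola and any smooth, compactly supported potential with at least two bound states. Long samples of arbitrarily weak periodic, aperiodic and disorder potentials qualify. We construct a beam of scattering states such that every solution starting close to it has a positive Lyapunov exponent, and the population of the lowest level follows the chaotic logistic map. The beam contains infinitely many atoms. For normalized wavefunctions the same behavior holds for a time proportional to the atom number.

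## I. Introduction

The Gross-Pitaevskii equation (GPE) is the standard mean-field description of a dilute Bose-Einstein condensate (BEC). The linear Schrödinger equation conserves the distance between two wavefunctions, but the GPE does not. Březinová, Collins, Ludwig, Schneider and Burgdörfer [1] found numerically that this distance grows exponentially for a repulsive condensate in weak periodic, aperiodic and disorder potentials, and called the effect wave chaos. Later work related the growth rate to depletion and to the lifetime of the mean-field approximation [2–4]. Permanently time-dependent flow has been computed for a beam crossing a disordered sample [5]. All these computations cover finite times, and for spreading wavepackets in disordered lattices the finite-time Lyapunov exponent is seen to decay [6].

Rigorous results concern special solutions, finite times, or dissipative equations. Stationary states in periodic potentials can be exponentially unstable [7]. For the conservative wave, beam and Hartree equations, Giuliani, Guardia, Martín and Pasquali [8] constructed solutions that follow a horseshoe for a long but finite time. Chaos for all times is known for dissipatively perturbed non-linear Schrödinger equations [9], for the forced Navier-Stokes equations [10], and, with strange attractors, for forced parabolic equations [11]. We know of no proof that an open set of solutions of the GPE has a positive Lyapunov exponent.

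We give such a proof for the autonomous GPE with constant repulsive interaction. The potential consists of a localized sample and a weak expulsive parabola, and the initial state is a beam. The beam couples to the two lowest levels of the sample through the non-linearity, and tunneling out of the upper level acts as friction. For a suitable beam the phase-space angle of the lower level is multiplied by $-2$ in each period. Every state in an $L^2$ ball around the beam is trapped in this motion forever. No non-resonance condition and no minimal amplitude of the sample potential are required.

Several ingredients are borrowed. Friction by radiation in a conservative wave equation goes back to Lamb (see Ref. 12). Carles [13] showed that an expulsive parabola makes the non-linearity short-ranged. Solutions of infinite norm were treated in Lebesgue spaces by Cazenave and Weissler [14]. Kuznetsov [15] obtained hyperbolic chaos by phase doubling between two oscillators. The new step is a reduction of the GPE and its linearization to two driven modes, with errors that are uniform over infinite time.

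Section II describes the model and Sec. III develops the analytical tools. The main theorem is stated and proved in Sec. IV. Section V applies it to the potentials of Ref. 1, and Sec. VI discusses its scope.

## II. Gross-Pitaevskii equation for a (quasi)-1D BEC beam

In units $\hbar=m=1$ we consider

$$i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+W(x)-\tfrac12\omega^2x^2, \tag{1}$$

with $g>0$ and $0<\omega\le1$. The sample potential $W$ is real, smooth and supported in $(-R,R)$. **We assume that $H_W=-\frac12\partial_x^2+W$ has at least two negative eigenvalues.** The lowest two are $E_1<E_2$, with real normalized eigenfunctions $\phi_1,\phi_2$.

We write $\langle u,v\rangle=\int uv\,dx$, without complex conjugation, and $\|\cdot\|_p$ for the $L^p$ norm. Constants $C,c>0$ are independent of time and, unless stated otherwise, of $\omega$.

The operator $H$ is essentially self-adjoint [16]. Let $P(t)=e^{-itH}$, and let $S(t)$ be the same propagator for $W=0$. Its kernel is [13]

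$$S(t;x,y)=\Big(\frac{\omega}{2\pi i\sinh\omega t}\Big)^{1/2}\exp\frac{i\omega[(x^2+y^2)\cosh\omega t-2xy]}{2\sinh\omega t}. \tag{2}$$

Interpolation with unitarity gives

$$\|S(t)\|_{L^{4/3}\to L^4}\le Ct^{-1/4}e^{-\omega t/5},\qquad t>0. \tag{3}$$

For $E=k^2/2>0$, let $e_E$ be the solution of $H_We=Ee$ that equals $e^{ikx}$ for $x\ge R$. Let $e_E^\omega$ solve $He=Ee$ with the same Cauchy data at $x=0$. We call $e^\omega_E$ a scattering state. It converges locally uniformly to $e_E$ as $\omega\to0$.

Outside the sample the equation reads $e''+p^2e=0$ with $p^2=2E+\omega^2x^2$, and $\int p^{-1/2}|(p^{-1/2})''|\,dx$ is bounded uniformly in $\omega$. The Liouville-Green estimate [17] therefore gives

$$|e_E^\omega(x)|\le C(1+\omega^2x^2)^{-1/4},\qquad \|e_E^\omega\|_4\le C\omega^{-1/4}, \tag{4}$$

uniformly for $E$ in compact subsets of $(0,\infty)$.

Our initial states are finite sums of scattering states plus an $L^2$ function. If $\psi_L(t)$ is the linear evolution of such a state, Eq. (1) means

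$$\psi(t)=\psi_L(t)-ig\int_0^tP(t-t')\,|\psi|^2\psi(t')\,dt'. \tag{5}$$

We use the norm

$$\|w\|_Y=\sup_{|I|\le1}\|w\|_{L^8(I;L^4)},$$

where $I$ ranges over subintervals of the time interval under consideration.

Equation (2) and the boundedness of $W$ imply the Strichartz estimates [18]. These state that $\|P(\cdot)h\|_Y\le C\|h\|_2$, and that the Duhamel integral maps $L^{8/7}(I;L^{4/3})$ boundedly into $C(I;L^2)\cap L^8(I;L^4)$. The usual contraction argument gives a unique solution of Eq. (5) with $\psi-\psi_L$ in the latter space. It depends smoothly on the $L^2$ part of the data, and it continues as long as $\|\psi\|_Y$ is finite. In particular, two solutions with the same beam differ by an $L^2$ function at all times.

## III. Analytical methods

### A. Radiation damping

The parabola turns the bound states into resonances. We need a resonance expansion (see Ref. 19 for the general method) with explicit dependence on $\omega$. Fix $0<\eta<|E_2|$ such that $H_W$ has no eigenvalue in $(E_2,-\eta]$, and put $\delta=\omega^2e^{-\pi\eta/\omega}$.

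**Lemma 1.** *For small $\omega$ there are numbers $z_j=\operatorname{Re}z_j-i\gamma_j$ with $\gamma_j>0$, and functions $\Phi_j\in L^4$, $j=1,2$, such that*

$$z_j=E_j+O(\omega^2),\qquad \|\Phi_j-\phi_j\|_4\le C\omega^{5/4},\qquad \lim_{\omega\to0}\omega\ln\gamma_j=-\pi|E_j|. \tag{6}$$

*For $t>0$,*

$$P(t)=\sum_{j=1}^2e^{-iz_jt}\Phi_j\langle\Phi_j,\cdot\rangle+Q(t),\qquad \|Q(t)\|_{L^{4/3}\to L^4}\le C\omega^{-3/2}(1+t^{-1/4})e^{-\omega\delta t}. \tag{7}$$

*Proof.* Let $\chi$ be the indicator function of $[-R,R]$ and $G(E)=\chi(H-E)^{-1}\chi$. For $W=0$ this operator is

$$G_0(E)=i\int_0^\infty e^{iEt}\chi S(t)\chi\,dt,$$

which is analytic for $\operatorname{Im}E>-\omega/2$.

*Step 1: large energies.* By Eq. (2), the $L^2$ operator norm of $\partial_t\chi S(t)\chi$ is at most $C(t^{-3/2}+t^{-5/2})e^{-\omega t/3}$. Split the integral at $t=|E|^{-2/5}$ and integrate the second part by parts. This gives $\|G_0(E)\|\le C|E|^{-2/5}$ for $|E|\ge1$ and $\operatorname{Im}E\ge-\omega/3$.

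Hence there is an $E_*>|E_1|$, independent of $\omega$, such that $G=G_0(1+WG_0)^{-1}$ is analytic in this half-plane for $|\operatorname{Re}E|\ge E_*$. There

$$\tilde G:=G-G_0+G_0WG_0=O(|E|^{-6/5}). \tag{8}$$

*Step 2: bounded energies.* At $x=y=0$ the integral for $G_0$ is a Beta function. It equals $-1/m(E)$, where

$$m(E)=-2\sqrt\omega\,e^{-i\pi/4}\,\frac{\Gamma(\frac34-\frac{iE}{2\omega})}{\Gamma(\frac14-\frac{iE}{2\omega})}.$$

Thus, for $W=0$ and $\operatorname{Im}E>0$, the solution $F_0$ with $F_0(0)=1$ and $F_0'(0)=m(E)$ is square integrable at $+\infty$.

By Stirling's formula, $|m|$ is comparable to $(\omega+|E|)^{1/2}$ for $|\operatorname{Im}E|\le\omega/3$. The expansion $\Gamma(\frac34+w)/\Gamma(\frac14+w)=w^{1/2}(1+O(w^{-2}))$ gives

$$m(E)=-\sqrt{-2E}+O(\omega^2) \tag{9}$$

in a fixed complex neighborhood of $[-E_*,-\eta]$. For real $E$ the reflection formula gives

$$\operatorname{Im}m=|m|\,(1+e^{-2\pi E/\omega})^{-1/2}. \tag{10}$$

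Let $F_\pm$ solve $HF=EF$ and equal $F_0(\pm x)$ for $\pm x\ge R$. The kernel of $G$ is

$$G(E;x,y)=\frac{2F_+(\max(x,y))\,F_-(\min(x,y))}{D(E)},\qquad D=F_+F_-'-F_+'F_-.$$

For bounded $E$ with $|\operatorname{Im}E|\le\omega/3$, the function $D$ and the restrictions of $F_\pm$ to $[-R,R]$ are analytic and uniformly bounded.

For real $E$, the conserved currents of $F_\pm$ are $\pm\operatorname{Im}m$. Therefore

$$|D|^2=|F_+\bar F_-'-F_+'\bar F_-|^2+4(\operatorname{Im}m)^2\ge4(\operatorname{Im}m)^2. \tag{11}$$

It follows that $|D|\ge c\sqrt\omega\,e^{-\pi\eta/\omega}$ on $[-\eta,E_*]$. Cauchy's estimate gives $|dD/dE|\le C/\omega$ for $|\operatorname{Im}E|\le\omega/4$. Hence $|D|\ge\delta$ when $-\eta\le\operatorname{Re}E\le E_*$ and $|\operatorname{Im}E|\le\delta$.

*Step 3: the poles.* Near $[-E_*,-\eta]$, Eq. (9) shows that $F_\pm$ on $[-R,R]$ and $D$ differ by $O(\omega^2)$ from the Jost solutions of $H_W$ and their Wronskian. That Wronskian has simple zeros at $E_1,E_2$ and no others there. So $D$ has exactly two zeros $z_j=E_j+O(\omega^2)$ in this region, and $|D(E)|$ is comparable to $\min_j|E-z_j|$. The singular part of $G$ at $z_j$ is $\Phi_j\langle\Phi_j,\cdot\rangle/(z_j-E)$, with $\Phi_j=\phi_j+O(\omega^2)$ on $[-R,R]$.

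Self-adjointness and Eq. (11) give $\gamma_j>0$ and

$$\gamma_j\ge c|D(\operatorname{Re}z_j)|\ge c\operatorname{Im}m(\operatorname{Re}z_j).$$

For an upper bound, note that for real $E$ the Wronskian is a polynomial in $m$ with bounded real coefficients. Replace $m$ by $\operatorname{Re}m$. The resulting real function changes sign at some $E^\circ=E_j+o(1)$. There $|D(E^\circ)|\le C\operatorname{Im}m(E^\circ)$, so $\gamma_j\le C\operatorname{Im}m(E^\circ)$. Equation (10) now gives the limit in Eq. (6). In particular $\gamma_j\ll\omega\delta$.

Define $K_j=i\int_0^\infty e^{iz_jt}S(t)\,dt$. By Eq. (3), its norm from $L^{4/3}$ to $L^4$ is at most $C\omega^{-3/4}$. Taking residues in $G=G_0-G_0WG$ shows that $\Phi_j=-K_jW\Phi_j$ on $[-R,R]$, and we use this formula to extend $\Phi_j$ to the line. Since

$$\phi_j=-K_jW\phi_j+K_j(E_j-z_j-\tfrac12\omega^2x^2)\phi_j,$$

we obtain $\|\Phi_j-\phi_j\|_4\le C\omega^{2-3/4}$.

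*Step 4: the propagator.* Let $*$ denote convolution in time. Laplace inversion gives

$$\chi P(t)\chi=\chi S(t)\chi-i\chi(S*WS)(t)\chi+\frac1{2\pi i}\int_{\operatorname{Im}E=1}e^{-iEt}\tilde G(E)\,dE.$$

Shift the contour to $\operatorname{Im}E=-\delta$. On the new contour $\|\tilde G\|\le C/\delta$ at bounded energies, and Eq. (8) holds elsewhere. Thus $\chi P\chi$ is the sum of the two pole terms and a remainder $Q_0$ with $\|Q_0(t)\|\le C\delta^{-1}e^{-\delta t}$.

Unitarity also gives $\|Q_0(t)\|\le C$. Take the geometric mean of these bounds with weights $\omega$ and $1-\omega$. Since $\delta^{-\omega}\le C$, we get $\|Q_0(t)\|\le Ce^{-\omega\delta t}$.

Finally, insert this expansion into

$$P=S-iS*WS-S*WPW*S.$$

Multiplication by $W$ maps $L^4$ to $L^2$ and $L^2$ to $L^{4/3}$. By Eq. (3), the first two terms and the contribution of $Q_0$ obey the bound in Eq. (7). Each pole term is a double integral over $t',t''\ge0$ with $t'+t''\le t$. Extending it to the whole quadrant gives $e^{-iz_jt}\Phi_j\langle\Phi_j,\cdot\rangle$, because $\Phi_j=-K_jW\Phi_j$. The extension changes it by $O(\omega^{-3/2}e^{-\omega t/6})$. ∎

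From now on $\gamma=\gamma_2$. Hölder's inequality and Eq. (7) give

$$\sup_t\|(Q*F)(t)\|_4\le\Lambda\sup_{|I|\le1}\|F\|_{L^{8/3}(I;L^{4/3})},\qquad \Lambda=C\omega^{-5/2}\delta^{-1}. \tag{12}$$

Because $\eta<|E_2|<|E_1|$, both $\gamma\Lambda$ and $\gamma_1/\gamma$ are exponentially small in $1/\omega$. On the time scale $1/\gamma$, the lowest mode is therefore almost undamped, and all modes other than the lowest two decay quickly.

### B. The driven two-mode system

For a real function $\mathcal H$ on $\mathbb C^2$, write $X_{\mathcal H}=-i\,\partial\mathcal H/\partial\bar a$. Let $\kappa_{jl}=\int\phi_j^2\phi_l^2\,dx>0$ and

$$K(a)=\tfrac12\kappa_{11}|a_1|^4+2\kappa_{12}|a_1|^2|a_2|^2+\tfrac12\kappa_{22}|a_2|^4.$$

The reduced equation will be

$$\frac{da}{d\tau}=X(a,\tau):=X_0(a)-if(\tau),\qquad X_0(a)=X_K(a)-(0,a_2). \tag{13}$$

Its solutions are global, since $d|a|/d\tau\le|f|$.

Introduce coordinates $\theta$ and $\zeta=(r,a_2)$ by $a_1+1=(1+r)e^{i\theta}$. On the region $\mathcal A=\{|\zeta|\le\frac14\}$ define

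$$\Psi_*(\theta,\zeta)=(-2\theta,0).$$

**Lemma 2.** *The map $\Psi_*$ is a limit in $C^1(\mathcal A)$ of time-$\tau_0$ maps of Eq. (13), where $\tau_0>0$ may vary and $f$ is a trigonometric polynomial of period $\tau_0$.*

The proof uses the Lie-bracket method of control theory. The generation of polynomial Hamiltonians from a Kerr term is due to Lloyd and Braunstein. See Ref. 20 for this and for related results on diffeomorphisms.

*Proof.* Call a map attainable if, on compact subsets of its domain, it is a $C^1$ limit of such maps with piecewise continuous $f$. Compositions and limits of attainable maps are attainable. Approximating $f$ in $L^1$ reduces the controls to trigonometric polynomials.

Let $\mathfrak g$ be the set of smooth vector fields whose forward flows are attainable. It is closed under local $C^1$ limits and is a convex cone by Trotter's formula. Let $\mathfrak h$ be the space of Hamiltonians with $\pm X_{\mathcal H}\in\mathfrak g$. By the commutator formula for flows, $\mathfrak h$ is closed under Poisson brackets.

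Short strong pulses give all translations. Thus $\mathfrak g$ contains all constant fields and all translates of $X_0$. Let $K_b^{(2)}$ and $K_b^{(3)}$ be the parts of $K(a+b)$ of degree two and three in $a$. Translating by $Lb$ and removing a constant field, we find

$$L^2X_{K_b^{(2)}}+LX_{K_b^{(3)}}+X_0\in\mathfrak g. \tag{14}$$

Dividing by $L^2$ and letting $L\to\infty$ gives $X_{K_b^{(2)}}\in\mathfrak g$. Explicitly,

$$K_b^{(2)}=d_b+\sum_j\kappa_{jj}\operatorname{Re}(\bar b_j^2a_j^2)+8\kappa_{12}\operatorname{Re}(\bar b_1a_1)\operatorname{Re}(\bar b_2a_2),$$

where $d_b$ is a linear combination of $|a_1|^2$ and $|a_2|^2$.

Multiply $b_1,b_2$ independently by cube roots of unity. The nine resulting forms average to $d_b$. The flow of $d_b$ is a rotation, so its backward flow is a limit of forward flows, and $d_b\in\mathfrak h$. The form $-K_b^{(2)}$ is the sum of the other eight forms minus $9d_b$, so $K_b^{(2)}\in\mathfrak h$. These forms and their brackets span all quadratic Hamiltonians. Hence all linear canonical maps are attainable, and $\mathfrak h$ is invariant under them.

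Now cancel the first term of Eq. (14), divide by $L$, and let $L\to\infty$. Since $K_b^{(3)}$ is odd in $b$, it lies in $\mathfrak h$. For $b=(1,0)$ and $a_1=q+ip$ it contains the term $2\kappa_{11}q^3$. Substituting $(q,p)\to(Lq,p/L)$ and dividing by $L^3$ shows that $q^3\in\mathfrak h$.

The brackets $\{q^3,\{q^n,p^2\}\}\propto q^{n+1}$ give all higher powers of $q$. Linear canonical maps turn $q$ into any nonzero linear form, and powers of linear forms span the polynomials. By approximation, $\mathfrak h$ contains every smooth function. In particular the pure damping field $X_0-X_K$ lies in $\mathfrak g$. Its long-time limit $\Pi(a)=(a_1,0)$ is therefore attainable.

It remains to build $\Psi_*$. Apply $\Pi$, translate $a_1$ by $1$, and exchange the two modes. This gives the point $(0,(1+r)e^{i\theta})$. Then follow, for unit time, the flow of

$$\mathcal H=2\operatorname{Im}\big(a_1a_2^2/|a_2|^2\big),$$

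cut off smoothly near $a_2=0$. Along this flow $\arg a_2=\theta$ is constant, $a_1=\tau e^{-2i\theta}$, and $d|a_2|^2/d\tau=4\tau\ge0$. The cutoff is thus never reached. Applying $\Pi$ and translating back gives $(e^{-2i\theta}-1,0)$, as required. ∎

### C. Reduction of the GPE to two modes

Put $\psi=(\gamma/g)^{1/2}u$, $\tau=\gamma t$ and $N(u)=|u|^2u$. Then $i\partial_tu=Hu+\gamma N(u)$. We generate the force $f$ by four-wave mixing of two carriers, with energies $\mu$ and $\nu$, and a set of weak sidebands.

*Choice of the carriers.* We need

$$c_j=\int\phi_j\,e_\mu e_\nu\,\bar e_{\mu+\nu-E_j}\,dx\ne0,\qquad j=1,2. \tag{15}$$

The Volterra equation for the Jost solution [21] gives, uniformly in $x$,

$$e_{k^2/2}(x)=e^{ikx}\Big(1+\frac ik\int_x^\infty W\,dx'+O(k^{-2})\Big).$$

Since $\langle\phi_j,e_\nu\rangle=0$, it follows for fixed $\nu$ and $\mu=k^2/2\to\infty$ that

$$c_j=-\frac{i(\nu-E_j)}k\langle x\phi_j,e_\nu\rangle+O(k^{-2}).$$

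The matrix element is analytic in $\nu>0$. Suppose it vanished identically. Then the real function $x\phi_j$ would be orthogonal to all $e_\nu$ and $\bar e_\nu$. By completeness it would be a combination of the finitely many bound states of $H_W$. This is impossible, because for $x>R$ it is a nonzero multiple of $xe^{-\sqrt{2|E_j|}\,x}$.

We choose $\nu$ so that both matrix elements are nonzero and $n\nu\ne n_1E_1+n_2E_2$ for $n=1,2$ and all integers $|n_1|,|n_2|\le3$. We then fix $\mu$ so large that Eq. (15) holds and $\mu>10(\nu+|E_1|)$.

*The beam.* Let $f_j(\tau)=\sum_lf_{jl}e^{2\pi il\tau/\tau_0}$ be a finite sum, and let $B\ge1$. Define

$$\sigma_j=2B^2\!\int\phi_j^2(|e_\mu|^2+|e_\nu|^2)\,dx,\qquad \Omega_j=\operatorname{Re}z_j+\gamma\sigma_j,\qquad E_{jl}=\mu+\nu-\Omega_j+\frac{2\pi l\gamma}{\tau_0}.$$

The beam is the exact linear solution

$$\beta(t)=Be^{-i\mu t}e_\mu^\omega+Be^{-i\nu t}e_\nu^\omega+\frac1{2B^2}\sum_{j,l}\overline{(f_{jl}/c_j)}\,e^{-iE_{jl}t}e^\omega_{E_{jl}}. \tag{16}$$

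We consider families of initial states, affine in a parameter $s\in[0,\frac18]$, whose linear evolution has the form

$$u_L=\beta+is\,e^{-iz_1t}\Phi_1+w,\qquad \|w\|_*\le\omega,\qquad \|\partial_sw\|_*\le\omega. \tag{17}$$

Here $\|w\|_*=\|w\|_Y+\sup_t|\langle\phi_1,w(t)\rangle|$. Inserting Eq. (7) into Duhamel's formula gives the exact decomposition

$$u=\beta+\sum_ja_j(\tau)e^{-i\Omega_jt}\Phi_j+w+y,\qquad y=-i\gamma\,Q*N(u), \tag{18}$$

with

$$\frac{da_j}{d\tau}=\Big(i\sigma_j-\frac{\gamma_j}\gamma\Big)a_j-ie^{i\Omega_jt}\langle\Phi_j,N(u)\rangle,\qquad a(0)=(is,0). \tag{19}$$

Let $A(\tau)=\sup_{\tau'\le\tau}|\partial_sa(\tau')|$, so that $A\ge1$. For $n\tau_0\le\tau\le(n+1)\tau_0$, the deviation from Eq. (13) is

$$\mathcal R_n(\tau)=a(\tau)-a(n\tau_0)-\int_{n\tau_0}^\tau X(a(\tau'),\tau')\,d\tau'.$$

**Lemma 3.** *Fix $f$, $\tau_0$, $M$ and $\vartheta>0$. If $B$ is sufficiently large, and then $\omega$ sufficiently small, the following holds. On any interval $[0,t_*]$ on which Eq. (17) and $|a|\le M$ are satisfied,*

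$$\|y\|_4\le\omega,\qquad \|\partial_sy\|_4\le\omega A,\qquad |\mathcal R_n|\le\vartheta,\qquad |\partial_s\mathcal R_n|\le\vartheta A. \tag{20}$$

*The choices of $B$ and $\omega$ do not depend on $t_*$.*

*Proof.* Constants may depend on $f$, $\tau_0$, $M$ and $B$ unless stated otherwise.

*Radiation.* As long as $\|y\|_4\le1$, Eq. (4) gives $\|u\|_Y\le C\omega^{-1/4}$. Equation (12) then gives

$$\|y\|_4\le C\gamma\Lambda\omega^{-3/4}\le\omega.$$

Since $y$ is continuous and $y(0)=0$, this holds up to $t_*$. Differentiating the equation for $y$ gives

$$\sup\|\partial_sy\|_4\le C\gamma\Lambda\omega^{-1/2}\big(A+\omega+\sup\|\partial_sy\|_4\big),$$

with suprema over earlier times. The second bound in Eq. (20) follows.

*Replacements.* We make four replacements in Eq. (19).

1. Drop $w+y$. The error, integrated over any unit interval of $t$, is $O(\omega^{-1/2}\cdot\omega)$.
2. Replace each $\Phi_j$ by $\phi_j$. By Eqs. (4) and (6), the error is $O(\omega^{-3/4}\cdot\omega^{5/4})$.
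3. Replace the scattering states by their limits $e_\mu$, $e_\nu$, $e_{\mu+\nu-E_j}$, keeping the time-dependent phases. The error is $o(1)$ by Eq. (4) and dominated convergence.
4. Replace $\gamma_1/\gamma$ by zero.

The total error, integrated over one period in $\tau$, is $o(1)$ as $\omega\to0$. Its derivative in $s$ is $o(1)A$, by the same Hölder estimates and the bounds on $\partial_sw$ and $\partial_sy$.

*Resonant terms.* What remains of $e^{i\Omega_jt}\langle\Phi_j,N(u)\rangle$ is a finite sum of products of three factors, one of them conjugated. Each factor is a carrier, a mode or a sideband, of size $B$, $1$ or $B^{-2}$ respectively.

Terms with a sideband and at most one carrier are bounded by $C/B$, with $C$ independent of $B$. Their $s$-derivatives are bounded by $CA/B$.

For the other terms, consider the limit of the frequency as $\omega\to0$. It can vanish only if the multiples of $\mu$ cancel. By the choice of $\nu$, only the following cases are possible.

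- Three modes give $\partial K/\partial\bar a_j$, because $E_1\ne E_2$.
- A carrier, its conjugate, and mode $j$ give $\sigma_ja_j$.
- The two different carriers and a conjugated sideband with index $j$ give $f_j(\tau)$.

Indeed, the only other cancellation of $\mu$ involving a sideband uses an unconjugated sideband with index $j'$, the carrier $\nu$, and the conjugated carrier $\mu$. Its limiting frequency is $2\nu-E_{j'}-E_j>0$. The three listed contributions turn Eq. (19) into Eq. (13).

*Oscillating terms.* Every remaining term is a polynomial in $a,\bar a$ times $e^{i\Omega\tau/\gamma}$, with $|\Omega|\ge c$. By Eq. (19) and the estimates above, the total variation of $a$ over one period is at most $C$, and that of $\partial_sa$ is at most $CA$. One integration by parts bounds the integral of such a term by $C\gamma$, and its $s$-derivative by $C\gamma A$.

Choosing first $B$ and then $\omega$ proves Eq. (20). ∎

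## IV. Wave chaos in the GPE

### A. Lyapunov exponent and main result

Following Ref. 1, we measure separation by $d^{(2)}(\psi_1,\psi_2)=\frac12\|\psi_1-\psi_2\|_2^2$. Let $\psi_s$ be the solution with initial state $\psi_0+s\xi$, where $\xi\in L^2$, and write $\psi$ for the solution with $s=0$. The finite-time Lyapunov exponent is

$$\lambda(t)=\lim_{s\to0}\frac1{2t}\ln\frac{d^{(2)}(\psi_s(t),\psi(t))}{d^{(2)}(\psi_s(0),\psi(0))}=\frac1t\ln\frac{\|\partial_s\psi_s(t)|_{s=0}\|_2}{\|\xi\|_2}.$$

**Theorem.** *Let $W$ be as in Sec. II, $g>0$ and $0<\varepsilon\le\frac1{10}$. For every sufficiently small $\omega>0$ there exist*

- *a finite superposition $\psi_*$ of scattering states,*
- *an open $L^2$ ball $\mathcal B$ centered at $\psi_*$,*
- *a nonempty open set $\mathcal C\subset L^2$ of directions, and*
- *constants $T,\mathcal N,c>0$*

*with the following properties. For every $\psi_0\in\mathcal B$, $\xi\in\mathcal C$ and $0\le s\le\frac18$, the solution $\psi_s$ exists for all $t\ge0$, and:*

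*(i) The Lyapunov exponent is positive:*

$$\frac{\ln(2-\varepsilon)}T\le\liminf_{t\to\infty}\lambda(t)\le\limsup_{t\to\infty}\lambda(t)\le\frac{\ln(2+\varepsilon)}T. \tag{21}$$

*(ii) Finite separations grow exponentially up to a fixed size. For $s>0$ there is an $n_s$ such that $\|\psi_s(nT)-\psi(nT)\|_2\ge cs(2-\varepsilon)^n$ for $n\le n_s$, and this distance is at least $c$ for $n=n_s$.*

*(iii) The populations $x_n(s)=|\langle\phi_1,\psi_s(nT)\rangle|^2/\mathcal N$ follow the logistic map. For $s=0$ and all $n\ge0$,*

$$|x_{n+1}-4x_n(1-x_n)|\le\varepsilon. \tag{22}$$

*Conversely, for each $s_0\in(0,\frac18]$ there is an $n_0$ with the following property. For every exact orbit $(x_n^*)$ of the logistic map in $[0,1]$, some $s\in[0,s_0]$ satisfies $|x_{n_0+n}(s)-x^*_n|\le\varepsilon$ for all $n\ge0$.*

Since $\mathcal C$ spans $L^2$, the upper bound in Eq. (21) holds in every direction. Thus Eq. (21) bounds the largest exponent from both sides.

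### B. Proof of the theorem

*Parameters.* Put $\varepsilon'=\varepsilon/20$. By Lemma 2, choose $f$ and $\tau_0$ so that the period map of Eq. (13) is within $\varepsilon'/4$ of $\Psi_*$ in $C^1(\mathcal A)$, in the coordinates $(\theta,\zeta)$. Choose $M$ so that trajectories of Eq. (13) starting in $\mathcal A$ satisfy $|a|\le M-1$ for one period.

Let $C_f$ denote constants depending only on these choices. Take $\vartheta$ small in terms of $C_f$ and $\varepsilon'$, and then take $B$ and $\omega$ as in Lemma 3. Set $T=\tau_0/\gamma$ and $\mathcal N=4\gamma/g$.

*Initial states.* Choose $v\in C_c^\infty$ with $\langle\Phi_1,v\rangle=1$ and $\langle\Phi_2,v\rangle=0$. Put $\xi_*=ie^{iz_1L}P(L)v\in L^2$. By Eq. (7),

$$P(t)\xi_*-ie^{-iz_1t}\Phi_1=ie^{iz_1L}Q(t+L)v.$$

Since $\gamma_1<\omega\delta$, the right side tends to zero in $L^4$ as $L\to\infty$, uniformly for $t\ge0$. Fix $L$ large and take

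$$u(0)=\beta(0)+h+s\xi,\qquad \|h\|_2<c_0\omega,\qquad \|\xi-\xi_*\|_2<c_0\omega.$$

For small $c_0$, the Strichartz estimate and unitarity give Eq. (17) on $[0,\infty)$, even with $\omega/2$ in place of $\omega$. Multiplication by $(\gamma/g)^{1/2}$ defines $\psi_*$, $\mathcal B$ and $\mathcal C$.

*Trapping.* We have $a(0)\in\mathcal A$. Suppose $|a|\le M$ up to $\tau=n\tau_0$, and $a(n\tau_0)\in\mathcal A$. Lemma 3 and Gronwall's inequality keep $a$ within $C_f\vartheta$ of the corresponding trajectory of Eq. (13) during the next period. So $|a|$ does not reach $M$, the norm $\|u\|_Y$ stays bounded, and the solution continues.

Write $(\theta_n,\zeta_n)$ for the coordinates of $a(n\tau_0)$, with $\theta_n$ lifted continuously in $s$. For a suitable choice of lifts,

$$|\theta_{n+1}+2\theta_n|+|\zeta_{n+1}|\le\varepsilon'. \tag{23}$$

In particular $a((n+1)\tau_0)\in\mathcal A$. By induction the solution is global, and Eq. (20) holds for all times.

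*Expansion.* Apply Gronwall's inequality to the last bound in Eq. (20). For small $\vartheta$ it gives

$$A((n+1)\tau_0)\le C_f\max_{l\le n}|\partial_sa(l\tau_0)|,$$

and then

$$|\partial_s\theta_{n+1}+2\partial_s\theta_n|+|\partial_s\zeta_{n+1}|\le\varepsilon'\max_{l\le n}\big(|\partial_s\theta_l|+|\partial_s\zeta_l|\big). \tag{24}$$

Initially $\theta_0=\arctan s$ and $r_0=\sqrt{1+s^2}-1$, so $|\partial_s\zeta_0|\le\frac14|\partial_s\theta_0|$. We claim that for all $n$,

$$|\partial_s\zeta_n|\le\tfrac14|\partial_s\theta_n|,\qquad 2-\varepsilon\le\Big|\frac{\partial_s\theta_{n+1}}{\partial_s\theta_n}\Big|\le2+\varepsilon. \tag{25}$$

Suppose the first inequality holds up to step $n$ and the second at all earlier steps. Then the maximum in Eq. (24) is at most $\frac54|\partial_s\theta_n|$. Equation (24) gives the second inequality at step $n$ and the first at step $n+1$, which proves the claim.

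*Return to the wavefunction.* The bound state $\phi_1$ is orthogonal to $\phi_2$ and to every $e_E$. Equations (6), (17), (18) and (20) therefore give

$$e^{i\Omega_1nT}\langle\phi_1,u(nT)\rangle=a_1(n\tau_0)+o(1), \tag{26}$$

$$e^{i\Omega_1nT}\langle\phi_1,\partial_su(nT)\rangle=e^{i\theta_n}\big[\partial_sr_n+i(1+r_n)\partial_s\theta_n\big]+O(\omega)|\partial_s\theta_n|. \tag{27}$$

Both errors are uniform in $n$ and $s$. We now fix $\omega$ small and allow constants to depend on it.

*(i)* Equations (25) and (27) imply

$$\|\partial_su(nT)\|_2\ge c|\partial_s\theta_n|\ge c(2-\varepsilon)^n. \tag{28}$$

Since $\|u\|_Y$ is finite on $[0,\infty)$, the Strichartz estimates bound the linearized flow in $L^2$ uniformly over intervals of length at most $T$. Hence Eq. (28) extends to intermediate times.

For the upper bound, the $Y$ norm of $\partial_su$ on $[0,t]$ is at most $CA\le C(2+\varepsilon)^{t/T}$. Summing the inhomogeneous Strichartz estimate over unit intervals gives $\|\partial_su(t)\|_2\le C(1+t)(2+\varepsilon)^{t/T}$. This proves Eq. (21).

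*(ii)* Each $\theta_n$ is strictly monotone in $s$. Thus $\Delta_n=|\theta_n(s)-\theta_n(0)|$ grows at each step by a factor in $[2-\varepsilon,2+\varepsilon]$, starting from $\Delta_0\ge s/2$. Let $n_s$ be the last index with $\Delta_n\le\frac12$. Then $\Delta_{n_s}\ge\frac15$.

For $n\le n_s$, the right side of Eq. (27) stays within an angle $1$ of a fixed direction as the parameter runs from $0$ to $s$. Integrating it shows that the $L^2$ distance is at least $c\Delta_n$.

*(iii)* We have $|a_1|^2/4=(1+r)\sin^2(\theta/2)+r^2/4$. Equations (23) and (26) therefore give

$$|x_n-\sin^2(\theta_n/2)|\le2\varepsilon'$$

for $n\ge1$, and also for $n=0$ when $s=0$. Under $x=\sin^2(\theta/2)$, the map $\theta\mapsto-2\theta$ becomes $x\mapsto4x(1-x)$. This proves Eq. (22).

For the converse, choose $n_0\ge1$ so that $\theta_{n_0}([0,s_0])$ has length at least $3\pi$. Write $x_n^*=\sin^2(\theta_n^*/2)$ with $\theta^*_{n+1}=-2\theta^*_n$. Choose the lift $\theta_0^*$ so that $\theta_{n_0}([0,s_0])$ contains $[\theta_0^*-\varepsilon',\theta_0^*+\varepsilon']$.

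Suppose $\theta_{n_0+n}$ maps a closed parameter interval onto $[\theta_n^*-\varepsilon',\theta_n^*+\varepsilon']$. By Eq. (23), the image of that interval under $\theta_{n_0+n+1}$ contains $[\theta_{n+1}^*-\varepsilon',\theta_{n+1}^*+\varepsilon']$. We obtain nested closed intervals, and any point of their intersection is the required $s$. ∎

### C. Finite atom number

For a normalized wavefunction, $g$ is proportional to the number of atoms. The next result shows that the number of chaotic periods can grow linearly with this number.

**Corollary.** *Fix $W$, $\varepsilon$ and $\omega$ as in the theorem. There are $C,c>0$ such that the following holds for every integer $n_*\ge1$ and every $g\ge Cn_*$. There exist a normalized state $\psi_*\in L^2$, an open ball $\mathcal B$ centered at it, and a nonempty open set $\mathcal C$ such that, for all $\psi_0\in\mathcal B$ and $\xi\in\mathcal C$,*

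$$\|\partial_s\psi_s(nT)|_{s=0}\|_2\ge c(2-\varepsilon)^n\|\xi\|_2,\qquad n\le n_*,$$

*and Eq. (22) holds for $n<n_*$. The period $T$ is independent of $g$ and $n_*$. The set $\mathcal C$ contains directions that preserve the norm of $\psi_0$ to first order.*

*Proof.* Let $e$ be one of the scattering states in Eq. (16), with energy $E$. On each side of the sample, $e$ is a combination of the outgoing wave $F_0(\pm x)$ and its complex conjugate. Let $e_{\rm out}$ be a smooth function equal to the outgoing part for large $|x|$, and put $v_e=(H-E)e_{\rm out}\in C_c^\infty$. Since $D(E)\ne0$,

$$(H-E-i0)^{-1}v_e=e_{\rm out},\qquad (H-E+i0)^{-1}v_e=e_{\rm out}-e.$$

Subtracting gives $e=i\int_{-\infty}^\infty e^{iEt'}P(t')v_e\,dt'$. The integral converges exponentially in $L^4$, by Eq. (7) and its complex conjugate.

Let $\tilde e$ be this integral restricted to $|t'|\le L$. Then

$$\|\tilde e\|_2^2\le2L\int|\langle\bar v_e,P(t')v_e\rangle|\,dt'\le CL,$$

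$$\|P(t)\tilde e-e^{-iEt}e\|_4\le Ce^{-\gamma_1(L-t)}\qquad(0\le t\le L-1).$$

Replace every scattering state in $\beta(0)$ in this way, with $L=n_*T+L_0$ and $L_0$ a large constant. The resulting state has squared norm at most $Cn_*$. On $[0,n_*T]$ its linear evolution is within $\omega/4$ of $\beta$ in the norm $\|\cdot\|_*$.

For $g\ge Cn_*$, raise the squared norm to exactly $g/\gamma$ by adding a multiple of $P(L')v$, with $v$ as in Sec. IV B. The required coefficient is bounded independently of $L'$. By Eq. (7), the evolution of the added term has $\|\cdot\|_*$ norm below $\omega/4$ when $L'$ is large.

The corresponding $\psi_*$ is normalized, and Eq. (17) holds on $[0,n_*T]$. The proof of the theorem, including Eq. (28), applies on that interval. Finally, projecting $\xi_*$ onto the tangent space of the sphere through $u(0)$ changes it by at most $\|\xi_*\|_2/\|u(0)\|_2$. This is less than $c_0\omega$ when $C$ is large. ∎

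## V. Examples for wave chaos

Let $W(x)=\chi_0(x/L)U(x)$, where $\chi_0$ is a smooth compactly supported cutoff equal to $1$ on $[-1,1]$. Assume that $U$ is smooth with bounded $U$ and $U'$. Assume also that the spatial means of $U$, $U^2$, $U^3$ and $U'^2$ exist and agree on the two half-lines, with $\overline U=0$ and $\overline{U^2}>0$.

Take the trial function $v(x/L)(1-\alpha U(x))$, with $v$ smooth, real and supported in $(0,1)$ or in $(-1,0)$. Its energy for $H_W$ is

$$L\|v\|_2^2\Big[-2\alpha\overline{U^2}+\alpha^2\big(\overline{U^3}+\tfrac12\overline{U'^2}\big)\Big]+o(L).$$

This is negative for small $\alpha>0$ and large $L$. Two such functions with disjoint supports give two negative eigenvalues by the min-max principle. The theorem and the corollary therefore apply to every sufficiently long sample.

### A. Weak periodic potential

For $U=U_0\cos(2\pi x/l)$ we have $\overline{U^2}=U_0^2/2$. The results hold for every $U_0\ne0$ and every period $l$. The threshold in $U_0$ found in Ref. 1 for a released cloud thus has no counterpart for suitably prepared beams.

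### B. Weak aperiodic potential

For $U=\frac12U_0[\cos(2\pi x/l_1)+\cos(2\pi x/l_2)]$ with $l_1\ne l_2$, all the means exist and $\overline{U^2}=U_0^2/4$. The results again hold for every $U_0\neq0$. The golden-mean ratio used in Ref. 1 is included, and no arithmetic condition is needed.

### C. Weak disorder

Let $U=U_0\sum_iA_ie^{-(x-x_i)^2/2\sigma^2}$ with equidistant $x_i$. Suppose the $A_i$ are independent, identically distributed, bounded, centered and non-constant. The ergodic theorem gives the required means almost surely. The results then hold for almost every realization, for every $U_0\ne0$ and every correlation length $\sigma$.

## VI. Discussion and conclusions

We have proved that the repulsive GPE with a static potential can exhibit wave chaos in the sense of Ref. 1, with the limit $t\to\infty$ actually taken. The exponent is positive on an open set of initial states, so no exact preparation of an unstable orbit is needed. The chaos is generated by the interaction: the beam is quasi-periodic and common to all states in the ball, and for $g=0$ their distances are constant.

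The setting differs from the simulations of Ref. 1. We use a specially chosen beam, a finite sample and an expulsive parabola, and we make no claim about the released Thomas-Fermi cloud studied there. The exponent, approximately $\gamma\ln2/\tau_0$, is exponentially small in $1/\omega$.

A lasting positive exponent requires a density that does not decay. The linearized GPE gives the elementary bound

$$\lambda(t)\le\frac gt\int_0^t\|\psi(t')\|_\infty^2\,dt'.$$

A cloud whose peak density tends to zero can therefore show only transient wave chaos. In our construction the beam maintains the density, and the corollary quantifies how long a finite supply of atoms suffices.

It remains open whether an open set of normalized states can have a positive exponent for all times, and whether the parabola can be removed. The solutions constructed here could also serve as a test case for the proposed relation between Lyapunov exponents and many-body depletion [2–4], since their exponent is known to any prescribed relative accuracy in terms of $T$.
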